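\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\Large\bf A short proof of the fourth--power estimates \\ for
waveguides coupled through a narrow window}
\vspace{5mm}

\begin{quote}
{\bf Abstract.} Let two adjacent Dirichlet strips, the wider one of
width $d$, be connected through a window of length $2a$. Exner and
Vugalter proved that for small $a$ the ground state lies below
$(\pi/d)^2$ by an amount between two positive multiples of $a^4$, and
that the same is true for one strip with a Neumann window. We give a
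short proof of their theorem, with explicit constants. The lower bound
on the eigenvalue, which used to be the hard part, is obtained for
every $a>0$ from the Schwarz inequality and the Poincar\'e inequality
on an interval.
\end{quote}

\section{Introduction}

Opening a window in the wall between two parallel quantum wires
creates a bound state, however narrow the window is \cite{BGRS,ESTV}.
The binding is very weak: Exner and Vugalter \cite{EV1} showed that
for a window of length $2a$ the distance of the eigenvalue from the
continuum has the exact order $a^4$.

The difficulty lies in estimating the eigenvalue from below. In
\cite{EV1}, and in the extension to several windows and to layers
\cite{EV2}, an arbitrary function is expanded in transverse modes and
split repeatedly, with separate estimates for the first mode, the low
modes and the high modes. The leading coefficient was found later by
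matching asymptotic expansions, see Popov \cite{Po} and Gadyl'shin
\cite{Ga}. H\"anel and Weidl \cite{HW} derived it anew from an
expansion of the Dirichlet--to--Neumann operator and the
Birman--Schwinger principle. There is also a much easier way to get a
lower bound, namely to replace the transverse operator on each cross
section by its lowest eigenvalue. It was applied to the window in
\cite{BEK,ELW}, but as Exner, Linde and Weidl point out
\cite[Sec.~5.2]{ELW}, it yields $a^2$ instead of $a^4$.

The purpose of this note is to show that the easy way gives the right
power after one preparatory step. We trade half of the kinetic energy
in a rectangle of size comparable with $a$ for a boundary term on the
window. The transverse eigenvalue then falls short of the threshold by
only $O(a)$, and it does so on an interval of length $4a$. A
one--dimensional well whose depth and width are both $O(a)$ has
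binding energy $O(a^4)$. The argument needs no decomposition into
modes, no Green's function and no asymptotic expansion, and it uses no
result of the papers quoted above.

\section{The results}

For positive $d_1,d_2$ and $a$ put $d:=\max\{d_1,d_2\}$ and
$$
\Omega:=\bigl(\R\times(-d_2,d_1)\bigr)\setminus\{(x,0):\,|x|\ge a\}\,.
$$
Let $H(d_1,d_2;2a)$ be the Dirichlet Laplacian in $\Omega$, that is,
the operator of the form $\|\nabla\psi\|^2$ on $H^1_0(\Omega)$, and
let $\epsilon(a)$ be the bottom of its spectrum.

This setting covers also the Laplacian $H(d;2a)$ in $\R\times(0,d)$
with the Neumann condition on $(-a,a)\times\{0\}$ and the Dirichlet
condition elsewhere. Indeed, $H(d;2a)$ is unitarily equivalent to the
$y$--even part of $H(d,d;2a)$, while the odd part is the Dirichlet
Laplacian of a strip of width $d$. Hence $H(d;2a)$ and $H(d,d;2a)$
have the same spectrum below $(\pi/d)^2$.

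For completeness we recall a bracketing argument from \cite{ESTV}.

\begin{proposition} \label{single}
If $a\le d/2$, the spectrum of $H(d_1,d_2;2a)$ below $(\pi/d)^2$
consists of at most one simple eigenvalue.
\end{proposition}
{\em Proof.} Additional Neumann conditions at $x=\pm a$ lower the
operator \cite[Sec.~XIII.15]{RS}. They cut $\Omega$ into four
halfstrips, with no spectrum below $(\pi/d)^2$, and a rectangle with
the eigenvalues $(\pi j/(d_1+d_2))^2+(\pi k/2a)^2$, where $j\ge1$ and
$k\ge0$. Only the one with $(j,k)=(1,0)$ can be less than $(\pi/d)^2$.
\quad\QED
\vspace{3mm}

The statement to be proved is \cite[Theorem~2.2]{EV1}, supplemented
with values of the constants.

\begin{theorem} \label{main}
Let $c_1:=800\,(\pi/d)^6$ and $c_2:=\frac1{216}\,(\pi/d)^6$. If
$a\le\min\{d_1,d_2,d/\pi\}$, then
\begin{equation} \label{bounds}
-c_1a^4\,\le\,\epsilon(a)-\left(\frac\pi d\right)^2\le\,-c_2a^4\,.
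\end{equation}
The first inequality holds for every $a>0$.
\end{theorem}

By Proposition~\ref{single}, it follows that for
$a\le\min\{d_1,d_2,d/\pi\}$ the number $\epsilon(a)$ is a simple
eigenvalue and the only point of the spectrum below $(\pi/d)^2$.

The theorem is invariant under dilations and under the reflection
$y\mapsto-y$, so from now on we assume $d_2\le d_1=\pi$. All functions
are taken real and extended by zero outside $\Omega$. The variational
principle reads
\begin{equation} \label{variational}
\epsilon(a)-1\,=\,\inf_{\psi\ne0}\,\frac{L(\psi)}{\|\psi\|^2}\,,\qquad
L(\psi):=\|\nabla\psi\|^2-\|\psi\|^2,
\end{equation}
where $\psi$ runs through $H_0^1(\Omega)$ or, equivalently, through
$C_0^\infty(\Omega)$. A set written as a subscript to a norm indicates
the domain of integration.

\section{An upper bound}

As in \cite{EV1}, we add a local correction to a slowly decaying
multiple of the first transverse mode; trial functions of this kind go
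back to Goldstone and Jaffe \cite{GJ}. Our only change is to take a
pyramid as the correction, which shortens the computation and serves
both strips at once.

Let $a\le\min\{1,d_2\}$ and $\kappa,\eta>0$. We put $\psi:=F+G$, where
$$
F(x,y):=\min\{1,e^{-\kappa(|x|-a)}\}\,\sin y\quad
\mbox{for }\,0\le y\le\pi\,,
$$
$F:=0$ for other $y$, and
$$
G(x,y):=\eta\,\max\{0,\,a-|x|-|y|\}\,.
$$
The function $\psi\in H^1(\R^2)$ is continuous and vanishes outside
$\Omega$, hence it belongs to $H_0^1(\Omega)$.

Since $\|F_y\|=\|F\|$, we have $L(F)=\|F_x\|^2=\pi\kappa/2$. The
support of $G$ is a square of area $2a^2$ on which
$|\nabla G|^2=2\eta^2$, so $L(G)\le4\eta^2a^2$. On this square
$F_x=0$, and therefore
$$
(\nabla F,\nabla G)-(F,G)
=\int_{-a}^a\int_0^\pi(G\cos y)_y\,dy\,dx
=-\int_{-a}^aG(x,0)\,dx=-\eta a^2.
$$
With $\eta:=1/4$ and $\kappa:=a^2/(4\pi)$ this gives
$$
L(\psi)\,\le\,\frac{\pi\kappa}2-2\eta a^2+4\eta^2a^2\,=\,
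-\frac{a^2}8\,.
$$
Furthermore, since $a\le1$,
$$
\|\psi\|^2\le\|F\|^2_{|x|>a}+2\|F\|^2_{|x|<a}+2\|G\|^2
\le\frac{2\pi^2}{a^2}+2\pi a+\frac{a^4}4<\frac{27}{a^2}\,.
$$
Thus $\epsilon(a)-1\le-a^4/216$, which is the second inequality in
(\ref{bounds}). \quad\QED

\section{Two lemmas}

We shall use the Poincar\'e inequality on an interval $J$ of length
$\ell$,
\begin{equation} \label{poincare}
\int_J\phi'(t)^2\,dt\,\ge\,\left(\frac\pi\ell\right)^2
\int_J\phi(t)^2\,dt\,,\qquad\phi\in H_0^1(J)\,.
\end{equation}
Let now $a>0$ be arbitrary, and put
$$
I:=(-a,3a)\,,\qquad R:=I\times(0,2a)\,.
$$
The first lemma says that the energy in $R$ controls the values on the
window. Its proof is the classical length--area argument, familiar
from the Courant--Lebesgue lemma.

\begin{lemma} \label{window}
Every $\psi\in C_0^\infty(\Omega)$ satisfies
$$
\int_I\psi(x,0)^2\,dx\,\le\,2\pi a\,\|\nabla\psi\|_R^2\,.
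$$
\end{lemma}
{\em Proof.} For $0<r<2a$ let $\gamma_r\subset R$ be the open upper
semicircle of radius $r$ centered at $(a,0)$. It joins the window
point $(a-r,0)$ to the point $(a+r,0)$, at which $\psi$ vanishes, and
its length is less than $2\pi a$. By the Schwarz inequality,
$$
\psi(a-r,0)^2\,\le\,2\pi a\int_{\gamma_r}|\nabla\psi|^2\,ds\,.
$$
It remains to integrate over $r$, since $ds\,dr$ is the area element.
\quad\QED
\vspace{3mm}

The second lemma says that a boundary term of strength $1/(4\pi a)$
replaces the Dirichlet condition up to an error $O(a)$, even when half
of the energy near the boundary has been spent.

\begin{lemma} \label{transverse}
If $\phi\in C^1[0,\infty)$ vanishes on $[\pi,\infty)$, then
\begin{equation} \label{robin}
\frac{\phi(0)^2}{4\pi a}+\int_0^\infty\phi'(y)^2\,dy
-\frac12\int_0^{2a}\phi'(y)^2\,dy\,\ge\,
(1-10a)\int_0^\infty\phi(y)^2\,dy\,.
\end{equation}
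\end{lemma}
{\em Proof.} We stretch $[0,2a]$ to twice its length and continue the
function linearly to zero on the left:
$$
\tilde\phi(t):=
\begin{cases}
\bigl(1+\frac t{4\pi a}\bigr)\,\phi(0) & \mbox{for }\,-4\pi a\le t\le0\,,\\
\phi(t/2) & \mbox{for }\,0\le t\le4a\,,\\
\phi(t-2a) & \mbox{for }\,t\ge4a\,.
\end{cases}
$$
The left side of (\ref{robin}) equals $\int(\tilde\phi')^2$, and
clearly $\int\tilde\phi^2\ge\int\phi^2$. For $t\ge0$ we have
$\tilde\phi(t)=\phi(\max\{t/2,\,t-2a\})$, which is zero if
$t\ge\pi+2a$. Hence (\ref{poincare}) applies to $\tilde\phi$ on
$J=(-4\pi a,\pi+2a)$. This interval has length $\ell<\pi(1+5a)$, so
$(\pi/\ell)^2>(1+5a)^{-2}\ge1-10a$. \quad\QED

\section{A lower bound}

Let $\psi\in C_0^\infty(\Omega)$. In this section the norms, including
those in $L(\psi)$, are taken over the halfplane $y>0$ only. It is
enough to prove
\begin{equation} \label{goal}
L(\psi)\,\ge\,-800\,a^4\|\psi\|^2.
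\end{equation}
Indeed, the argument uses only that the smooth, compactly supported
function $\psi$ vanishes on the two cuts and for $y\ge\pi$. Since
$d_2\le\pi$, it applies to $\psi(x,-y)$ as well, and adding the two
results gives the same inequality over the whole of $\Omega$.

From $\|\psi_x\|_R\le\|\psi_x\|$ and Lemma~\ref{window} we get
\begin{align*}
\|\nabla\psi\|^2
&\,\ge\,\frac12\,\|\psi_x\|^2+\frac12\,\|\nabla\psi\|_R^2
+\|\psi_y\|^2-\frac12\,\|\psi_y\|_R^2\\
&\,\ge\,\frac12\,\|\psi_x\|^2
+\left[\,\frac1{4\pi a}\int_I\psi(x,0)^2\,dx
+\|\psi_y\|^2-\frac12\,\|\psi_y\|_R^2\,\right].
\end{align*}
Put $\rho(x):=\int_0^\infty\psi(x,y)^2\,dy$ and regard the bracket as
an integral over $x$. For $x\in I$ the integrand is the left side of
(\ref{robin}) with $\phi=\psi(x,\cdot)$, so it is at least
$(1-10a)\rho(x)$. For $x\notin I$ it equals $\int_0^\pi\psi_y^2\,dy$,
which is at least $\rho(x)$ by (\ref{poincare}), because
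$\psi(x,0)=\psi(x,\pi)=0$. As $\int_\R\rho\,dx=\|\psi\|^2$, we obtain
\begin{equation} \label{well}
L(\psi)\,\ge\,\frac12\,\|\psi_x\|^2-10a\int_I\rho(x)\,dx\,.
\end{equation}
The function $\rho$ has compact support, so by the Schwarz inequality
$$
\max\rho\,\le\,\frac12\int_\R|\rho'(x)|\,dx\,\le\,
\|\psi\|\,\|\psi_x\|\,.
$$
Since $I$ has length $4a$, completing the square yields
$$
L(\psi)\,\ge\,\frac12\,\|\psi_x\|^2-40a^2\|\psi\|\,\|\psi_x\|
\,\ge\,-800\,a^4\|\psi\|^2.
$$
This is (\ref{goal}), and in view of (\ref{variational})
Theorem~\ref{main} is proved. \quad\QED

\begin{remark}
{\rm The constants were chosen for ease of computation, and the
argument does not give the limit of $a^{-4}((\pi/d)^2-\epsilon(a))$ as
$a\to0$. The finer methods mentioned in the introduction show that it
equals $\frac14(\pi/d)^6$ if $d_1=d_2$ and $\frac1{16}(\pi/d)^6$
otherwise \cite{Po,HW}.}
\end{remark}

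\end{document}
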